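\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sone}{\mathbb S^1}
\newcommand{\ahat}{\hat A}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\sch}{\widetilde{\operatorname{Ch}}}
\newcommand{\tch}{\operatorname{Tch}}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\cut}{\mathrm{cut}}

\begin{document}

\title[A Short Proof of the Odd Index Theorem]{A Short Proof of the Odd Index Theorem for Even Dimensional Manifolds}
\author{Claude}
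\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xie's odd index theorem for even dimensional closed spin manifolds. Its only index theoretic input is the local index theorem on a closed manifold, and it involves no boundary value problem and no spectral flow. We also show by the same method, without quoting a gluing theorem, that the eta invariant in Xie's theorem agrees modulo integers with that of Dai and Zhang.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this article is to give a short proof of the odd index theorem of Xie \cite[Theorem 4.1]{X}, a counterpart in even dimensions of the Atiyah-Patodi-Singer (APS) theorem on trivialized flat bundles \cite{APS3}. Riemannian metrics are fixed throughout. Products carry the product metric and are oriented in the order of their factors.

Let us first describe the objects in the theorem. Write $\Sone=\mathbb R/\mathbb Z$, with coordinate $\theta$. Let $f:\Sone\to[0,1]$ be any smooth function with $f(0)=1$ and $f(1/2)=0$ for which
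\[ g=\chi_{[0,1/2]}\sqrt{f-f^2},\qquad h=\chi_{[1/2,1]}\sqrt{f-f^2} \]
are smooth. For a unitary $U\in U_k(C^\infty(Y))$ over a manifold $Y$, the cup product of $e^{2\pi i\theta}$ and $U$ is represented in \cite{X}, following Rieffel and Loring, by the projection
\begin{equation}\label{eq:e}
e_U=\begin{pmatrix} f & g+hU\\ g+hU^\ast & 1-f\end{pmatrix}
\end{equation}
over $\Sone\times Y$. The odd Chern character form is
\begin{equation}\label{eq:ch}
\Ch(U)=\sum_{j\geq 0}\frac{1}{(2\pi i)^{j+1}}\frac{j!}{(2j+1)!}\tr\big((U^{-1}dU)^{2j+1}\big).
\end{equation}
A smooth path $(U_s)_{0\leq s\leq 1}$ is a unitary $\mathbf U$ over $[0,1]\times Y$. Its transgression form is defined by\footnote{Thus $\sch(U_s)=\sum_j (2\pi i)^{-j-1}\frac{j!}{(2j)!}\tr\big(U_s^{-1}\dot U_s(U_s^{-1}dU_s)^{2j}\big)$. The decomposition \eqref{eq:tch} is what is used in \cite[Section 3]{X}; the expanded expression for $\sch(U_s)$ printed there appears to contain misprints.}
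\begin{equation}\label{eq:tch}
\Ch(\mathbf U)=\Ch(U_s)+ds\wedge\sch(U_s),\qquad \tch(U_s)=\int_0^1\sch(U_s)\,ds .
\end{equation}
Finally, $\xi=\frac12(\eta+\dim\ker)$ is the reduced eta invariant. As in \cite{X}, $\frac12\frac{d}{ds}\eta$ means the derivative of $\xi$ mod $\mathbb Z$, so that the jumps are discarded.

\begin{theorem*}[\textbf{I}]
Let $(U_s)_{0\leq s\leq1}$ be a smooth path in $U_k(C^\infty(Y))$, where $Y$ is a closed spin manifold of even dimension. Put $e_s=e_{U_s}$, and write $D$ for the Dirac operator of $\Sone\times Y$. Then
\[ \int_0^1\frac12\frac{d}{ds}\eta(e_sDe_s)\,ds=\int_Y\ahat(Y)\wedge\tch(U_s). \]
\end{theorem*}

The proof in \cite{X} combines the APS index theorem, a spectral flow identity, a blockwise expansion of $\tr(e_U(de_U)^{2j})$ and an integral identity for $f$ and $h$. Our proof has two steps. The derivative of $\xi$ is a single heat coefficient, which we read off from Getzler's local index theorem on the closed manifold $\Sone\times\Sone\times Y$. We then evaluate it in a frame in which the connection is a scalar multiple of $U^{-1}dU$, so that the projection \eqref{eq:e} is never differentiated.

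The individual ideas are not new. The variation formula for $\xi$ goes back to \cite{APS1,APS3}, and its treatment by local index theory is due to Bismut and Freed \cite{BF}. Our frame is the first column of a unitary that appears in \cite[Sections 2 and 5]{X} for other purposes. The curvature computation is the one that underlies the odd Chern character, cf.\ Getzler \cite{G93}, Freed and Lott \cite[Section 9]{FL}, and Mathai and Melrose \cite[Section 12]{MM}. The shortest alternative proof we know combines that computation with the APS theorem on a cylinder. Compared with it, our saving lies in what is assumed and not in the computation: the APS theorem is replaced by one of its ingredients, the local index theorem, and the two short arguments of Section \ref{sec:var}.

When $\ind(D_Y^+)=0$, for example when $Y$ bounds, Dai and Zhang \cite{DZ06} define an invariant $\overline\eta(Y,U)$ by a boundary value problem on $[0,1]\times Y$, and they prove a variation formula for it. Our method also gives the comparison theorem of \cite{X}.

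\begin{theorem*}[\textbf{II}]
If $\ind(D_Y^+)=0$, then $\overline\eta(Y,U)\equiv\xi(e_UDe_U)\mod\mathbb Z$ for every $U\in U_k(C^\infty(Y))$.
\end{theorem*}

In \cite{X} this is deduced from a theorem of Br\"uning and Lesch \cite{BL}. In \cite[Section 5]{DZ12}, where the observation is credited to Bismut, it is deduced from the gluing law. We prove it directly by a rotation that interchanges two collars, a device due to Bunke \cite{Bu}. The relative index pairing formula of \cite{X} is a separate result and is not considered here.

The article is organized as follows. Section \ref{sec:var} derives the variation formula, and Section \ref{sec:curv} computes the curvature of $e_U$. Theorem (I) follows in Section \ref{sec:odd}. Section \ref{sec:dz}, on which nothing earlier depends, proves Theorem (II).

\section{Variation of the Eta Invariant}\label{sec:var}

We use the Clifford conventions of \cite{BGV}, so that $c(\alpha)^2=-|\alpha|^2$. For an oriented orthonormal coframe $\alpha_1,\dots,\alpha_n$, the operator $i^{\lceil n/2\rceil}c(\alpha_1)\cdots c(\alpha_n)$ on spinors is the grading if $n$ is even, and we take it to be the identity if $n$ is odd. The other choice for odd $n$ changes the sign of $\eta$; ours gives the APS formula the sign it has in \cite[(4.2)]{X}. If $R$ is the Riemannian curvature, then $\ahat=\det^{1/2}\frac{R/4\pi i}{\sinh(R/4\pi i)}$.

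Recall that $\eta(A)$ is the value at $z=0$ of the continuation of $\sum_{\lambda\neq0}\operatorname{sgn}(\lambda)|\lambda|^{-z}$, where $\lambda$ runs over the eigenvalues of $A$.

\begin{lemma}[cf.\ {\cite[Section 2]{APS3}}]\label{lem:var}
Let $A_0$ be self-adjoint, with $(1+A_0^2)^{-p}$ of trace class for some $p$ and with eta function regular at $0$. Let $A_s-A_0$, $0\le s\le 1$, be a smooth path of bounded self-adjoint operators. Suppose that, uniformly in $s$ and with $C$ continuous,
\[ \Tr\big(\dot A_se^{-tA_s^2}\big)=C(s)\,t^{-1/2}+O(1)\qquad(t\to0). \]
Then $\xi(A_s)$ is defined for all $s$, and its class mod $\mathbb Z$ has derivative $-C(s)/\sqrt\pi$.
\end{lemma}

\begin{proof}
Work on a small interval of values of $s$ on which $\pm b$ is never an eigenvalue, for some $b>0$. Let $\Pi_s$ be the spectral projection for $|\lambda|>b$, and put $\eta_s(z)=\Tr(\Pi_sA_s|A_s|^{-z-1})$. The number $r$ of omitted eigenvalues is constant, and each contributes $\pm1$ to $\eta+\dim\ker$. Hence $\xi(A_s)\equiv\frac12(\eta_s(0)+r)$ mod $\mathbb Z$. For large $\operatorname{Re}z$, the rule $\partial_s\Tr\varphi(A_s)=\Tr(\dot A_s\varphi'(A_s))$ gives
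\[ \partial_s\eta_s(z)=-z\Tr\big(\dot A_s\Pi_s|A_s|^{-z-1}\big)
=\frac{-z}{\Gamma(\frac{z+1}2)}\int_0^\infty t^{\frac{z-1}2}\Tr\big(\dot A_s\Pi_se^{-tA_s^2}\big)\,dt. \]
The last trace decays exponentially as $t\to\infty$ and is $C(s)t^{-1/2}+O(1)$ as $t\to0$. So the integral is $2C(s)/z$ plus a function holomorphic for $\operatorname{Re}z>-1$, with bounds uniform in $s$. The right side therefore extends holomorphically to that half-plane, with value $-2C(s)/\sqrt\pi$ at $z=0$. Integrating in $s$ proves both claims.
\end{proof}

The following form of the local index theorem is the one result from index theory that we use.

\begin{theorem}[Getzler \cite{G86}; see {\cite[Theorem 4.1 and Proposition 3.21]{BGV}}]\label{thm:getzler}
Let $\mathcal D$ be the Dirac operator of a closed spin manifold of dimension $2l$, twisted by a unitary connection with curvature $F$. On the diagonal, the kernel of $e^{-t\mathcal D^2}$ has an asymptotic expansion $(4\pi t)^{-l}\sum_{j\geq0}t^jk_j$ in which $k_j$ has Clifford degree at most $2j$. The part $\sigma_{2j}(k_j)$ of degree $2j$, viewed as a differential form, is the degree $2j$ part of
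\[ {\det}^{1/2}\Big(\frac{R/2}{\sinh(R/2)}\Big)\exp(-F). \]
The supertrace on spinors vanishes in Clifford degree less than $2l$, and equals $(-2i)^l$ on $c(\alpha_1)\cdots c(\alpha_{2l})$.
\end{theorem}

The expansion is uniform along a smooth path of connections \cite[Section 2.7]{BGV}.

\begin{proposition}[cf.\ \cite{APS1,BF}]\label{prop:var}
Let $N$ be a closed spin manifold of odd dimension, and let $E$ be a Hermitian bundle over $[0,1]\times N$ with a unitary connection of curvature $F$. Let $D_s$ be the Dirac operator of $N$ twisted by $E|_{\{s\}\times N}$. Then
\[ \int_0^1\frac{d}{ds}\xi(D_s)\,ds=\int_{[0,1]\times N}\ahat(N)\wedge\tr\exp\Big(\frac{-F}{2\pi i}\Big). \]
\end{proposition}

\begin{proof}
Identify the bundles $E|_{\{s\}\times N}$ by parallel transport in $s$. The connection becomes $ds\,\partial_s+\nabla_s$. With $a=\dot\nabla_s$ and $F_s=\nabla_s^2$, we have $\dot D_s=c(a)$ and $F=F_s+ds\wedge a$. The right side of the assertion is thus $-\int_0^1I(s)\,ds$, where
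\[ I(s)=\frac1{2\pi i}\int_N\ahat(N)\wedge\tr\Big(a\exp\Big(\frac{-F_s}{2\pi i}\Big)\Big). \]
By Lemma \ref{lem:var}, it suffices to prove
\begin{equation}\label{eq:coef}
\Tr\big(c(a)e^{-tD_s^2}\big)=\sqrt{\pi/t}\;I(s)+O(t^{1/2}).
\end{equation}

Fix $s$ and pull $\nabla_s$ back to the closed manifold $X=\Sone\times N$, of dimension $2l$, with circle coordinate $u$. A spinor on $X$ is a pair of spinors on $N$, with grading $\operatorname{diag}(1,-1)$ and
\[ c_X(du)=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
c_X(\alpha)=\begin{pmatrix}0&c(\alpha)\\c(\alpha)&0\end{pmatrix}\quad(\alpha\in T^\ast N). \]
The twisted Dirac operator of $X$ satisfies $\mathcal D^2=-\partial_u^2+D_s^2$. Therefore
\begin{equation}\label{eq:str}
\Str\big(c_X(du)c_X(a)e^{-t\mathcal D^2}\big)=2\Tr\big(e^{t\partial_u^2}\big)\Tr\big(c(a)e^{-tD_s^2}\big),
\end{equation}
and $2\Tr(e^{t\partial_u^2})=(\pi t)^{-1/2}+O(t^\infty)$. On the other hand, $c_X(du)c_X(a)k_j$ has Clifford degree at most $2j+2$, so its supertrace vanishes for $j<l-1$. By Theorem \ref{thm:getzler}, the left side of \eqref{eq:str} is
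\[ \frac{1}{t\,(2\pi i)^l}\int_X\tr\big(du\wedge a\wedge\sigma_{2l-2}(k_{l-1})\big)+O(1)=\frac{I(s)}t+O(1). \]
This gives \eqref{eq:coef}.
\end{proof}

\section{Curvature of the Cup Product}\label{sec:curv}

Let $U$ be a unitary over a manifold $M$, and put $\omega=U^{-1}dU$. For a real function $\rho$ on a manifold that maps to $M$, the connection $d+\rho\,\omega$ has curvature $F=d\rho\wedge\omega-(\rho-\rho^2)\omega^2$, because $d\omega=-\omega^2$. The two terms commute and the first has square zero. Hence
\begin{equation}\label{eq:exp}
\exp\Big(\frac{-F}{2\pi i}\Big)=\Big(1-\frac{d\rho\wedge\omega}{2\pi i}\Big)\exp\Big(\frac{(\rho-\rho^2)\,\omega^2}{2\pi i}\Big).
\end{equation}

\begin{lemma}\label{lem:curv}
Let $F$ be the curvature of the connection $e_Ud$ on the range of $e_U$. Then integration over the circle, with $d\theta$ written first, sends $\tr\exp(-F/2\pi i)$ to $-\Ch(U)$.
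\end{lemma}

\begin{proof}
Define
\begin{equation}\label{eq:frame}
v=\begin{pmatrix}\sqrt f\\ \sqrt{1-f}\end{pmatrix}\quad(0\leq\theta\leq\tfrac12),\qquad
v=\begin{pmatrix}\sqrt f\,U\\ \sqrt{1-f}\end{pmatrix}\quad(\tfrac12\leq\theta\leq1).
\end{equation}
On each half interval $\sqrt f$ and $\sqrt{1-f}$ are smooth, since their product is smooth and they have no common zero. We have $v^\ast v=1$ and $vv^\ast=e_U$, so $v$ is a unitary frame. In this frame the connection is $d+v^\ast dv$, which is $d$ on the first half and $d+f\omega$ on the second. Only the second half contributes, and there $f$ goes from $0$ to $1$. By \eqref{eq:exp}, the integral is
\[ -\sum_{j\geq0}\frac{\tr(\omega^{2j+1})}{(2\pi i)^{j+1}\,j!}\int_0^1(x-x^2)^j\,dx. \]
Since $\int_0^1(x-x^2)^jdx=(j!)^2/(2j+1)!$, this is $-\Ch(U)$.
\end{proof}

\section{The Odd Index Theorem}\label{sec:odd}

\begin{proof}[Proof of Theorem \textup{(I)}]
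Let $E$ be the range of $e_{\mathbf U}$ over $[0,1]\times\Sone\times Y$, with the connection $e_{\mathbf U}d$. Twisting $D$ by its restriction to $\{s\}\times\Sone\times Y$ gives $e_sDe_s$. Also $\ahat(\Sone\times Y)=\ahat(Y)$. Apply Proposition \ref{prop:var}, and then Lemma \ref{lem:curv} with $M=[0,1]\times Y$:
\begin{align*}
\int_0^1\frac12\frac d{ds}\eta(e_sDe_s)\,ds
&=\int_{[0,1]\times\Sone\times Y}\ahat(Y)\wedge\tr\exp\Big(\frac{-F}{2\pi i}\Big)\\
&=\int_{[0,1]\times Y}\ahat(Y)\wedge\Ch(\mathbf U).
\end{align*}
The sign in Lemma \ref{lem:curv} is cancelled by $ds\wedge d\theta=-d\theta\wedge ds$. By \eqref{eq:tch}, the last integral is $\int_Y\ahat(Y)\wedge\tch(U_s)$.
\end{proof}

\begin{remark}
Some index theorem must enter any proof. For $U_s=e^{2\pi is}$, separation of variables turns Theorem (I) into the formula $\ind(D_Y^+)=\int_Y\ahat(Y)$.
\end{remark}

\section{Comparison with the Invariant of Dai and Zhang}\label{sec:dz}

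In this section we assume $\ind(D_Y^+)=0$, and $\equiv$ denotes congruence mod $\mathbb Z$. Spinors on $\Sone\times Y$ are pulled back from $Y$. On spinors with values in $\mathbb C^k$, write $D=\gamma(\partial_\theta+B)$, where $\gamma=c(d\theta)$ and $B$ is self-adjoint and anticommutes with $\gamma$. Choose any $L\subset\ker B$ with $\gamma L=L^\perp\cap\ker B$. Let $P$ be the orthogonal projection onto the sum of $L$ and the positive spectral subspace of $B$. Then
\[ PB=BP,\qquad \gamma P=(1-P)\gamma. \]

Let $\psi$ be a smooth function on $[0,1]$ that equals $1$ near $0$ and $0$ near $1$. Denote by $D_U^{\cut}$ the operator $D+(1-\psi)c(\omega)$ on $[0,1]\times Y$ with the boundary conditions
\[ P\beta(0)=0,\qquad (1-P)U\beta(1)=0. \]
This is a self-adjoint elliptic problem whose eta function is regular at $0$; see \cite{Mu} and \cite[Section 2]{DZ06}. By definition, $\overline\eta(Y,U)$ differs from $\xi(D_U^{\cut})$ by an integer \cite[Definition 2.2]{DZ06}.

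We first close up the cylinder. The frame \eqref{eq:frame} is smooth across $\theta=1/2$, where it is the normalized second column of $e_U$. Near $\theta=0$ in $\Sone$, the normalized first column of $e_U$ is a smooth frame $w$, equal to $v$ for $\theta>0$ and to $vU^{-1}$ for $\theta<0$. The connection that is $d+(1-\psi)\omega$ in the frame $v$ is therefore $d$ in the frame $w$ on a collar $|\theta|<\epsilon$. So it is a smooth connection on the range of $e_U$. Call the resulting twisted Dirac operator $D_U$. On the collar and in the frame $w$, we have $D_U=D$, and $D_U^{\cut}$ is obtained by replacing continuity across $\theta=0$ with
\[ P\beta(0^+)=0,\qquad(1-P)\beta(0^-)=0. \]
We write $D_I$ and $D_I^{\cut}$ for these operators when $U$ is the identity.

\begin{lemma}[cf.\ \cite{Bu}]\label{lem:rot}
$\xi(D_U)+\xi(D_I^{\cut})\equiv\xi(D_U^{\cut})+\xi(D_I)$.
\end{lemma}

\begin{proof}
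Put $A_0=D_U\oplus D_I^{\cut}$. Over the collar both summands act on the same bundle, so $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ is defined there. Let $\phi(\theta)$ be a smooth real function, compactly supported in the collar and equal to $\pi/2$ near $0$. The unitary $\exp(\phi J)$ interchanges the summands near the cut, up to sign. Hence it maps the domain of $A_0$ onto that of $D_U^{\cut}\oplus D_I$, and
\[ \exp(-\phi J)\,(D_U^{\cut}\oplus D_I)\exp(\phi J)=A_1,\qquad\text{where } A_s=A_0+s\phi'\gamma J. \]

The support of $\dot A_s=\phi'\gamma J$ stays away from the cut. By finite propagation speed \cite{CGT}, the heat kernel of $A_s^2$ has its usual local expansion on this support, uniformly in $s$. There $A_s=\exp(-s\phi J)(D\oplus D)\exp(s\phi J)$, so each coefficient has the form $k_j\oplus k_j$. Since $J$ is off-diagonal, $\Tr(\dot A_se^{-tA_s^2})=O(t^\infty)$. Lemma \ref{lem:var} now gives $\xi(A_0)\equiv\xi(A_1)$.
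\end{proof}

\begin{proof}[Proof of Theorem \textup{(II)}]
Join $e_Ud$ to the connection defining $D_U$ by a straight line. In the frame $v$, the resulting connection over $[0,1]\times\Sone\times Y$ has the form $d+\rho(s,\theta)\,\omega$, with $\omega$ pulled back from $Y$. The expression \eqref{eq:exp} is at most linear in $d\rho$, so it has no $ds\wedge d\theta$ term. Proposition \ref{prop:var} gives $\xi(e_UDe_U)\equiv\xi(D_U)$. By Lemma \ref{lem:rot}, it remains to show that $\xi(D_I)$ and $\xi(D_I^{\cut})$ are integers.

The unitary map $\beta(\theta)\mapsto\gamma\beta(1-\theta)$ anticommutes with $D$ and preserves both domains, so both eta invariants vanish. Since $D_I^2=-\partial_\theta^2+B^2$, the kernel of $D_I$ is $\ker B$, which has the even dimension $2\dim L$. If $\beta\in\ker D_I^{\cut}$, then $\partial_\theta\beta=-B\beta$. As $P$ commutes with $B$, expansion in eigenvectors of $B$ shows that the two boundary conditions force $P\beta=0$ and $(1-P)\beta=0$ for all $\theta$. Thus $\xi(D_I)=\dim L$ and $\xi(D_I^{\cut})=0$.
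\end{proof}

\end{document}
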